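# On the complexity of positive equality-free model checking over infinite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a fixed finite structure, model checking for the fragment of first-order logic induced by $\exists,\forall,\wedge,\vee$ is in L, NP-complete, co-NP-complete or Pspace-complete, and every drop in complexity comes from relativising a quantifier. This tetrachotomy has been confirmed for several families of infinite structures. We settle its status on the class that contains these families, the first-order reducts of finitely bounded homogeneous structures: it holds there if, and only if, NP = Pspace.

In fact we determine exactly which polynomial-time degrees occur. Apart from P, they are the degrees of the languages in Pspace that are closed under nondeterministic conjunctive reductions, and of their complements. In particular, every level of the polynomial hierarchy occurs. In our structures the universal quantifier still relativises to a single strategy, but that strategy must solve a prescribed Pspace problem. Finally, we show that relativisation does restore the tetrachotomy when no substructure is forbidden. This covers all first-order reducts of the random graph and of the random hypergraphs.

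## 1 Introduction

For a fixed relational structure $\mathcal B$, the *positive equality-free model checking problem* $\mathrm{MC}(\mathcal B)$ asks whether a given sentence of $\{\exists,\forall,\wedge,\vee\}$-FO is true in $\mathcal B$. It extends the constraint satisfaction problem (CSP) by universal quantification and disjunction.

Madelaine and Martin [MM18] proved a *tetrachotomy* for finite $\mathcal B$: the problem is in L, NP-complete, co-NP-complete or Pspace-complete. Their explanation is relativisation. When $\mathcal B$ has a certain surjective hyper-endomorphism, an *A-shop*, the universal player may be confined to one element, whatever the sentence, and the problem falls into NP. The existential quantifier behaves dually.

Infinite structures need some restriction, since even $\omega$-categorical structures can have undecidable CSPs [BG08]. The usual choice is the scope of the Bodirsky–Pinsker dichotomy conjecture for CSPs [BPP21], namely the first-order reducts of finitely bounded homogeneous structures. We call these *templates*. They include all finite structures, their CSPs are in NP, and their model checking problems are in Pspace.

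Bodirsky, Hermann and Richoux [BHR13] classified the fragment without $\forall$ over arbitrary structures. On templates, their theorem gives a dichotomy between L and NP-complete. The work closest to ours is that of Bodirsky, Kozik, Madelaine, Martin and Wrona [BKMMW24]. They introduced two obstructions, *breaking $\wedge$* and *breaking $\vee$*. The first gives NP-hardness, the second gives co-NP-hardness, both together give Pspace-hardness, and without either the problem is in L.

Up to duality, this leaves one question.

> *If $\vee$ does not break on a template $\mathcal B$, is $\mathrm{MC}(\mathcal B)$ in NP?*

The answer was shown in [BKMMW24] to be positive for the first-order reducts of $(\mathbb Q;=)$ and $(\mathbb Q;<)$, and for the first-order expansions of the random graph. To our knowledge, no template outside the four classes was known. There are $\omega$-categorical CSPs complete for every level of the polynomial hierarchy [BG08, GR26], but those above NP cannot come from templates unless the hierarchy collapses.

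We answer the question by carrying relativisation over to infinite structures. The single element of [MM18] becomes a single *strategy* for the universal player, optimal for all sentences with a given quantifier prefix. Such a strategy exists precisely when $\vee$ does not break, so what matters is how hard it is to follow.

We show that it can be as hard as any problem in Pspace. For every $K$ in Pspace, we build a template on which $\forall$ relativises and whose model checking problem is complete for $\mathrm{NP}[K]$, the closure of $K$ under nondeterministic conjunctive reductions. A converse then yields the exact set of degrees. In the opposite direction, when the homogeneous structure has no forbidden substructures, we show that the strategy can be given by a finite table. Table 1 summarises the situation.

| Structures | Complexities of $\mathrm{MC}(\mathcal B)$ | Reference |
|---|---|---|
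| finite | tetrachotomy | [MM18] |
| reducts of $(\mathbb Q;<)$; expansions of the random graph | tetrachotomy | [BKMMW24] |
| reducts of unconstrained random structures | tetrachotomy | Theorem 19 |
| all templates | P, and the complete problems of $\mathrm{NP}[K]$ and co-$\mathrm{NP}[K]$ for every $K\in\mathrm{Pspace}$ | Theorems 7 and 9 |

*Table 1: The known and the new classifications.*

The paper is organised as follows. Section 2 fixes notation and relates breaks to relativisation. Section 3 gives the classification and its consequences. Section 4 constructs the templates that it needs, and shows that the meta-problem is undecidable unless NP = Pspace. Section 5 proves the tetrachotomy for random structures.

## 2 Preliminaries

### 2.1 Basic Definitions

All signatures are finite and relational, and all structures are countable. A structure $\mathcal H$ is *homogeneous* if every isomorphism between finite substructures extends to an automorphism. It is *finitely bounded* if its finite substructures are described, up to isomorphism, by finitely many forbidden induced substructures. A *first-order reduct* of $\mathcal H$ has the same domain, and relations that are first-order definable in $\mathcal H$. For homogeneous $\mathcal H$ the definitions may be taken quantifier-free.

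We use Fraïssé's theorem [Hod93] in the following form. A class of finite structures closed under isomorphisms, substructures and amalgamation is the class of finite substructures of a homogeneous structure $\mathcal H$. Moreover, $\mathcal H$ has the *extension property*: if a finite substructure $Y$ of $\mathcal H$ has a one-element extension in the class, then some element outside $Y$ realises that extension.

Sentences are positive, equality-free and in prenex form $Q\psi$, where $Q$ is the prefix and $\psi$ is quantifier-free. We tacitly regard every input string as a sentence. For a template $\mathcal B$, the problem $\mathrm{MC}(\mathcal B)$ is in Pspace [BKMMW24].

The *complement* $\overline{\mathcal B}$ has the complementary relations, and is a template if $\mathcal B$ is. By de Morgan's laws, $\mathrm{MC}(\overline{\mathcal B})$ is logspace equivalent to the complement of $\mathrm{MC}(\mathcal B)$. We refer to this as *duality*.

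We write $\le$ and $\equiv$ for polynomial-time many-one reducibility and equivalence. Hardness is meant with respect to $\le$.

A *nondeterministic conjunctive reduction* from $K'$ to $K$ (see [LLS75]) is a nondeterministic polynomial-time machine. On each computation path it either rejects or outputs a list of strings, and $x\in K'$ iff some path outputs a list whose members all lie in $K$. Let $\mathrm{NP}[K]$ be the class of languages with such a reduction to $K$. This class is closed under $\le$, and $K\le K'$ implies $\mathrm{NP}[K]\subseteq \mathrm{NP}[K']$.

We call $K$ *NP-closed* if $K'\le K$ for every $K'\in\mathrm{NP}[K]$. This property is invariant under $\equiv$. For example, NP-complete and Pspace-complete languages are NP-closed.

### 2.2 Hintikka Games

In the game for $Q\psi$, Existential (she) and Universal (he) choose values for their variables in the order $<$ of the prefix. The resulting assignment is a *play*, and she wins if it satisfies $\psi$. She has a winning strategy if the sentence is true, and he has one otherwise. An element is *new* if it is not the value of an earlier variable.

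A *collapse* of $Q$ is a map $h$ on its variables that fixes every universal variable and satisfies $h(y)\le y$ and $h(h(y))=h(y)$. Let $Q_h$ be the prefix restricted to the image of $h$, and let $h(\psi)$ be the result of substituting $h(y)$ for each $y$ in $\psi$.

Every play $t$ determines a collapse $h_t$, which sends each existential variable to the first variable with the same value. The play $t$ satisfies $\psi$ iff it satisfies $h_t(\psi)$.

**Lemma 1.** *If $h$ is a collapse of $Q$ and $\mathcal B\models Q_h\,h(\psi)$, then $\mathcal B\models Q\psi$.*

*Proof.* Existential follows her winning strategy on the image of $h$. At any other variable $y$, she copies the value of $h(y)$. ∎

### 2.3 Breaks

This subsection recalls material from [BKMMW24], with proofs for completeness.

**Definition 2.** Let $Z$ be a prefix, and let $\varphi_1,\varphi_2$ be positive quantifier-free formulae on its variables. They form an *$\wedge$-break* on $\mathcal B$ if $Z\varphi_1$ and $Z\varphi_2$ are true and $Z(\varphi_1\wedge\varphi_2)$ is false. They form a *$\vee$-break* if $Z\varphi_1$ and $Z\varphi_2$ are false and $Z(\varphi_1\vee\varphi_2)$ is true.

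By duality, $\mathcal B$ has a $\vee$-break iff $\overline{\mathcal B}$ has an $\wedge$-break.

**Lemma 3.** *Let $\Theta(p,q)$ be a formula in which the propositional letters $p,q$ occur only positively and the variables of $Z$ do not occur. Over $\mathcal B$, the formula $Z\,\Theta(\varphi_1,\varphi_2)$ is equivalent to*

1. *$\Theta(1,0)\vee\Theta(0,1)$, if $Z,\varphi_1,\varphi_2$ is an $\wedge$-break;*
2. *$\Theta(1,0)\wedge\Theta(0,1)$, if it is a $\vee$-break.*

*Proof.* Fix the other free variables, so that $\Theta$ is a monotone Boolean function, and consider an $\wedge$-break. If $\Theta(1,0)$ holds, then $\varphi_1$ implies $\Theta(\varphi_1,\varphi_2)$, and so $Z\,\Theta(\varphi_1,\varphi_2)$ holds. The case of $\Theta(0,1)$ is symmetric. If neither holds, then $\Theta(\varphi_1,\varphi_2)$ implies $\varphi_1\wedge\varphi_2$, and so $Z\,\Theta(\varphi_1,\varphi_2)$ fails. The second statement is dual. ∎

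Thus, in negation normal form, an $\wedge$-break simulates a Boolean quantifier $\exists p$. We replace the quantifier by a fresh copy of $Z$, the literal $p$ by $\varphi_1$, and the literal $\neg p$ by $\varphi_2$. A $\vee$-break simulates $\forall p$ in the same way.

**Proposition 4** ([BKMMW24]). *The problem $\mathrm{MC}(\mathcal B)$ is NP-hard if $\mathcal B$ has an $\wedge$-break, co-NP-hard if it has a $\vee$-break, and Pspace-hard if it has both. If it has neither, the problem is in L.*

*Proof.* Lemma 3 gives reductions from satisfiability, validity and QBF, respectively. Without breaks, every prefix distributes over both connectives. So we may replace each atom $\alpha$ by the truth value of $Q\alpha$, which can be read from a finite table. What remains is a Boolean sentence, and it can be evaluated in L [Lyn77]. ∎

### 2.4 Relativisation

For a play $t$, let $\Delta_t$ be the conjunction of all atoms on the variables of $Q$ that are true in $t$. The empty conjunction counts as true.

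**Definition 5.** The play $t$ is *sound* if $\mathcal B\models Q\Delta_t$. We say that *$\forall$ relativises* on $\mathcal B$ if, for every prefix, Universal has a strategy all of whose plays are sound.

A sound play that satisfies $\psi$ certifies $\mathcal B\models Q\psi$. Hence, when $\forall$ relativises, $Q\psi$ is true iff Existential can beat one fixed strategy, which does not depend on $\psi$. For a finite structure with an A-shop, the relativisation theorem of [MM18] provides a constant such strategy.

A *subplay* is obtained by deleting variables from both the play and the prefix. Subplays of sound plays are sound, since deleting variables only removes conjuncts from $\Delta_t$.

**Lemma 6.** *The quantifier $\forall$ relativises on $\mathcal B$ if, and only if, $\mathcal B$ has no $\vee$-break.*

*Proof.* Suppose that there is no $\vee$-break, and fix $Q$. We may assume that some play is unsound. Let $\psi$ be the disjunction of the finitely many formulae $\Delta_t$ with $t$ unsound. Each $Q\Delta_t$ is false, so $Q\psi$ is false. A winning strategy of Universal for $Q\psi$ produces only sound plays.

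Conversely, suppose that $\forall$ relativises and that $Z(\varphi_1\vee\varphi_2)$ is true. Let a winning strategy of Existential meet Universal's fixed strategy. The resulting play is sound and satisfies some $\varphi_i$, so $Z\varphi_i$ is true. ∎

## 3 Complexity classification

The following is our main result.

**Theorem 7.** *Let $K$ be a language other than $\emptyset$ and $\{0,1\}^*$. There is a template $\mathcal B$ with $\mathrm{MC}(\mathcal B)\equiv K$ if, and only if, $K$ is in Pspace and one of the following holds.*

- I. *$K$ is in P.*
- II. *$K$ is NP-closed.*
- III. *The complement of $K$ is NP-closed.*

### 3.1 Necessity

The next proposition adapts to sentences with both quantifiers an idea used in [BHR13] for existential positive logic.

**Proposition 8.** *If $\mathcal B$ has an $\wedge$-break, then $\mathrm{MC}(\mathcal B)$ is NP-closed.*

*Proof.* Consider a nondeterministic conjunctive reduction from $K'$ to $\mathrm{MC}(\mathcal B)$, and an input $x$. Encode its computation paths by bit strings $g$ of a fixed length, polynomial in $|x|$.

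We may assume that every non-rejecting path outputs a single sentence, by taking the conjunction of its list with a fixed true sentence. After renaming variables and adding vacuous quantifiers, this sentence is $Y\psi_g$. Here $Y=\forall y_1\exists y_2\cdots\exists y_s$ is an alternating prefix of polynomial length that does not depend on $g$.

There are polynomially many atoms $\alpha_1,\dots,\alpha_n$ on $y_1,\dots,y_s$. For $\zeta\in\{0,1\}^n$, let $F(g,\zeta)$ say that path $g$ does not reject and that $\psi_g$ is true when each $\alpha_i$ receives the truth value $\zeta_i$. This predicate is monotone in $\zeta$ and computable in polynomial time. By the Cook–Levin construction, we can compute a CNF $\chi$ such that $F(g,\zeta)$ is equivalent to $\exists\eta\,\chi(g,\zeta,\eta)$. By monotonicity,
$$x\in K'\iff \mathcal B\models \exists g\;Y\;\exists\zeta\,\exists\eta\;\Big(\chi(g,\zeta,\eta)\wedge\bigwedge_{i\le n}(\neg\zeta_i\vee\alpha_i)\Big).$$
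All Boolean variables here are existential, and only Boolean variables are negated. Lemma 3 eliminates them with a linear increase in length. Hence $K'\le\mathrm{MC}(\mathcal B)$. ∎

### 3.2 Sufficiency

The other direction rests on the following theorem, which is proved in Section 4.

**Theorem 9.** *For every $K$ in Pspace there is a template $\mathcal B_K$, with five ternary relations, such that $\forall$ relativises on $\mathcal B_K$ and $\mathrm{MC}(\mathcal B_K)$ is complete for $\mathrm{NP}[K]$.*

*Proof of Theorem 7.* Let $\mathcal B$ be a template, so that $\mathrm{MC}(\mathcal B)$ is in Pspace. If $\mathcal B$ has no break, Proposition 4 gives Case I. An $\wedge$-break gives Case II by Proposition 8, and a $\vee$-break gives Case III by duality. All these conditions are invariant under $\equiv$.

Conversely, in Case I take a set with one empty and one full unary relation. In Case II we have $K\le\mathrm{MC}(\mathcal B_K)$ and $\mathrm{MC}(\mathcal B_K)\in\mathrm{NP}[K]$, whence $\mathrm{MC}(\mathcal B_K)\equiv K$. Case III follows by duality. ∎

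### 3.3 Consequences

**Corollary 10.** *For every $k\ge1$, there are templates whose model checking problems are complete for $\Sigma^p_k$ and for $\Pi^p_k$.*

*Proof.* If $K$ is complete for $\Pi^p_{k-1}$, then $\mathrm{NP}[K]=\Sigma_k^p$. Apply Theorem 9 and duality. ∎

**Corollary 11.** *The tetrachotomy holds for all templates if, and only if, NP = Pspace.*

*Proof.* If NP = Pspace, then also co-NP = Pspace. By Proposition 4, every problem is then in L or Pspace-complete.

Suppose that NP $\ne$ Pspace. We use Schöning's uniform diagonalisation theorem [Sch82]. It concerns recursively presentable classes $\mathscr C_1,\mathscr C_2$ closed under finite variation, and decidable languages $K_1\notin\mathscr C_1$ and $K_2\notin\mathscr C_2$. It provides a language $K\notin\mathscr C_1\cup\mathscr C_2$ that reduces to the marked union of $K_1$ and $K_2$.

Take $\mathscr C_1=\mathrm{NP}$, $K_1=\mathrm{QBF}$, $K_2=\emptyset$, and
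$$\mathscr C_2=\{K'\in\mathrm{Pspace}:\mathrm{QBF}\in\mathrm{NP}[K']\}.$$
The class $\mathscr C_2$ is closed under finite variation, and it omits $\emptyset$ because $\mathrm{NP}[\emptyset]=\mathrm{NP}$.

To present $\mathscr C_2$, enumerate the pairs consisting of a clocked polynomial-space machine, deciding some $K'$, and a clocked nondeterministic conjunctive reduction. On input $x$, answer as $K'$ does if the reduction from QBF to $K'$ is correct on all inputs of length at most $|x|$. Otherwise, answer as QBF does. Each language so defined is a member $K'$ of $\mathscr C_2$ or a finite variant of QBF, and every member of $\mathscr C_2$ arises.

We obtain $K\in\mathrm{Pspace}\setminus\mathrm{NP}$ with $\mathrm{QBF}\notin\mathrm{NP}[K]$. Then $\mathrm{MC}(\mathcal B_K)$ is NP-hard, is not in NP, and is not Pspace-hard. It is not in co-NP either, since its NP-hardness would then give co-NP = NP. ∎

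## 4 The templates $\mathcal B_K$

Fix $K$ in Pspace. By the characterisation of Pspace through alternation [CKS81], there are a polynomial $m\geq 1$ with natural coefficients and a polynomial-time predicate $W$ such that
$$x\in K\iff\forall\beta_1\exists\alpha_1\cdots\forall\beta_{m(|x|)}\exists\alpha_{m(|x|)}\;W(x,\beta,\alpha),$$
where the $\beta_i$ and $\alpha_i$ are bits. Call this the *bit game* for $x$, and fix a winning strategy for its winner.

The idea of the construction is as follows. A sentence may describe a chain of elements along which the two players play a bit game. Their moves are recorded in relations of the homogeneous structure that the sentence cannot mention, and a final element certifies that Existential has won. Universal can play all these games optimally at once, provided that every element has only one history. Imposing such uniqueness outright would destroy amalgamation. We therefore impose it only on *sealed* sets, and let Universal seal everything played so far at each of his moves.

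### 4.1 Recognising lost games

Let $\Sigma=\{\triangleright,0,1,\#\}$ and $\Gamma=\Sigma\times\{0,1\}\times\{0,1\}$. For $x\in\{0,1\}^*$, put
$$\langle x\rangle:=\triangleright\,x\,\#^{m(|x|)}.$$
A word over $\Gamma$ is *bad* if its first components spell some $\langle x\rangle$ and $W(x,\beta,\alpha)$ is false, where $\beta$ and $\alpha$ are the second and third components at the $\#$-positions. The set of bad words is in P.

Consider structures with a binary relation $\mathsf{Par}$ and unary relations $\mathsf{Chk}$ and $\mathsf{Let}_\gamma$, for $\gamma\in\Gamma$. A *path spelling* $\gamma_1\cdots\gamma_\ell$ is a sequence of distinct elements $b_1,\dots,b_\ell$ of $\mathsf{Chk}$ with $\mathsf{Let}_{\gamma_i}(b_i)$ and $\mathsf{Par}(b_i,b_{i+1})$. A *forest* is a structure in which $\mathsf{Par}$ has no directed cycle, and each element has at most one $\mathsf{Par}$-predecessor and at most one letter.

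**Lemma 12.** *There is a Datalog program $\Lambda$, with a nullary predicate $\mathsf{Goal}$, that has the following properties on finite structures.*

1. *If some path spells a bad word, then $\Lambda$ derives $\mathsf{Goal}$.*
2. *If $\mathsf{Chk}$ induces a forest and no path spells a bad word, then $\Lambda$ does not derive $\mathsf{Goal}$.*

*Proof.* Datalog with negated input atoms captures P on structures with a successor relation and marked first and last elements [Pap85, DEGV01]. On words, negated input atoms can be defined positively from the other letters and the transitive closure of the successor. So there is a negation-free program $\Lambda_0$ over $\mathsf{First}$, $\mathsf{Last}$, $\mathsf{Succ}$ and the $\mathsf{Let}_\gamma$ that accepts exactly the bad words.

For each $\gamma$, introduce the rules
$$\mathsf{Le}(s,s)\leftarrow\mathsf{Chk}(s),\mathsf{Let}_\gamma(s)\qquad\text{and}\qquad \mathsf{Le}(s,t')\leftarrow\mathsf{Le}(s,t),\mathsf{Par}(t,t'),\mathsf{Chk}(t'),\mathsf{Let}_\gamma(t').$$
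Give every intensional predicate of $\Lambda_0$ two further arguments $s,t$. In each of its rules, replace $\mathsf{Succ}$ by $\mathsf{Par}$, $\mathsf{First}(y)$ by $y=s$, and $\mathsf{Last}(y)$ by $y=t$. Add to the body $\mathsf{Le}(s,t)$, together with $\mathsf{Le}(s,y)$ and $\mathsf{Le}(y,t)$ for each variable $y$. Finally, derive $\mathsf{Goal}$ whenever the goal of $\Lambda_0$ is derived for some $s,t$.

Suppose that $\mathsf{Chk}$ induces a forest and that $\mathsf{Le}(s,t)$ is derived. The elements $y$ with $\mathsf{Le}(s,y)$ and $\mathsf{Le}(y,t)$ then form the unique path from $s$ to $t$, and $\mathsf{Par}$ is its successor relation. So $\Lambda$ runs $\Lambda_0$ separately on every path, and derives $\mathsf{Goal}$ iff some path is bad. This gives (2). It also gives (1), because a path with only its own facts is a forest and Datalog is monotone. ∎

### 4.2 The structure

Let $r\ge2$ bound the number of variables in a rule of $\Lambda$. The signature of our homogeneous structure consists of:

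- binary symbols $\mathsf E$, $\mathsf{Bit}$, $\mathsf{In}$, $\mathsf{Par}$, $\mathsf{Grd}$ and $\mathsf{Chk}$;
- unary symbols $\mathsf{Let}_\gamma$, for $\gamma\in\Gamma$;
- a symbol $\mathsf{Seal}$ of arity $r+1$;
- a symbol $S$ of arity $j+1$ for each $j$-ary intensional predicate $S$ of $\Lambda$, including $\mathsf{Goal}$.

Let $\varphi(w,y_1,\dots,y_r)$ be the conjunction of the following quantifier-free formulae.

- (a) $\mathsf{Par}(y_1,w)\wedge\mathsf{Par}(y_2,w)\to y_1=y_2$.
- (b) $\mathsf{Grd}(y_1,w)\wedge\mathsf{Grd}(y_2,w)\to y_1=y_2$.
- (c) $\neg(\mathsf{Let}_\gamma(w)\wedge\mathsf{Let}_{\gamma'}(w))$, for all $\gamma\ne\gamma'$.
- (d) Every rule of $\Lambda$, read as an implication in the variables $y_1,\dots,y_r$, with $w$ appended as the last argument of $\mathsf{Chk}$ and of each intensional predicate.
- (e) $\neg\mathsf{Goal}(w)$.

Let $\mathscr H$ be the class of finite models of the single axiom
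$$\forall w,u,\mathbf y\;\Big(\mathsf{Seal}(u,\mathbf y)\wedge\mathsf{In}(u,w)\wedge\bigwedge_{i\le r}\mathsf{In}(y_i,w)\;\to\;\varphi(w,\mathbf y)\Big).\tag{$*$}$$

Treating intensional predicates as ordinary relations is familiar from SNP [FV98]. Obtaining amalgamation by making forbidden configurations complete in the Gaifman graph is also standard (see [BG08]). What matters here is that the completing relation, $\mathsf{Seal}$, will be supplied by Universal.

**Lemma 13.** *The class $\mathscr H$ is the class of finite substructures of a finitely bounded homogeneous structure $\mathcal H$.*

*Proof.* The class is defined by forbidding induced substructures with at most $r+2$ elements. Let $Y_1,Y_2\in\mathscr H$ intersect in a common substructure $Y_0$. Their free amalgam is their union, with no further tuples.

In a violation of $(*)$, any two of the elements $w,u,y_1,\dots,y_r$ occur together in a tuple of $\mathsf{Seal}$ or $\mathsf{In}$. No tuple of the amalgam meets both $Y_1\setminus Y_0$ and $Y_2\setminus Y_0$. So a violation would lie inside $Y_1$ or inside $Y_2$, which is impossible. Fraïssé's theorem now applies. ∎

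Put $\theta(a,v,b):=\neg\mathsf E(a,a)\wedge\mathsf{In}(a,b)\wedge\mathsf{In}(v,b)$. For $\sigma\in\Sigma$, let $\lambda_\sigma(a,v,b)$ say that $\mathsf{Let}_{(\sigma,\beta,\alpha)}(b)$ holds for some $\alpha$, where $\beta$ is the truth value of $\mathsf{Bit}(a,v)$. The template $\mathcal B_K$ is the first-order reduct of $\mathcal H$ with the five relations
$$\begin{aligned}
\mathsf{Link}_\sigma(a,v,b)&:=\neg\mathsf E(a,v)\vee\big(\theta(a,v,b)\wedge\mathsf{Par}(a,b)\wedge\mathsf{Grd}(v,b)\wedge\lambda_\sigma(a,v,b)\big)\qquad(\sigma\in\Sigma),\\
\mathsf{Test}(a,v,b)&:=\neg\mathsf E(a,v)\vee\big(\theta(a,v,b)\wedge\mathsf{Chk}(a,b)\big).
\end{aligned}$$

### 4.3 Plans

Fix a prefix. An atom $R(a,v,b)$ of $\mathcal B_K$ is *idle* if the later of the variables $a,v$ is existential; this includes the case that $a=v$ is existential. The atom is *proper* if $a<v<b$, the variables $a$ and $b$ are existential, and $v$ is universal. Proper atoms are not idle.

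Let $A$ be a set of proper atoms. An atom $\mathsf{Link}_\sigma(a,v,b)\in A$ is a *link into $b$, from $a$, with letter $\sigma$*. A *chain spelling* $\sigma_1\cdots\sigma_\ell$ is a sequence of variables $b_1,\dots,b_\ell$ such that each $b_i$ has a link into it with letter $\sigma_i$, and this link is from $b_{i-1}$ when $i>1$. The chain is *tested* if there is one variable $w$ such that, for every $i$, the set $A$ contains an atom $\mathsf{Test}(b_i,u_i,w)$.

**Definition 14.** The set $A$ is a *plan* if

- (P1) there is at most one link into each variable; and
- (P2) $x\in K$ whenever a tested chain spells $\langle x\rangle$.

Under (P1), each variable $b$ is the end of at most one chain spelling a word $\triangleright x\,\#^j$, with $x\in\{0,1\}^*$ and $j\ge0$. Indeed, such a chain is found by following links backwards to the first $\triangleright$. We call it the *history* of $b$.

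In the next two proofs we identify variables with their values. A player chooses a new element by listing the tuples that contain it and otherwise contain only elements already played. Tuples not listed are absent. By the extension property, the choice is available provided that $(*)$ is not violated.

**Lemma 15.** *If $A$ is a plan, then Existential has a strategy that makes every idle atom and every atom of $A$ true.*

*Proof.* At an existential variable $b$, she chooses a new element with the following tuples.

1. For each atom $R(a,v,b)\in A$, she adds $\mathsf{In}(a,b)$ and $\mathsf{In}(v,b)$.
2. If $\mathsf{Link}_\sigma(a,v,b)\in A$, she adds $\mathsf{Par}(a,b)$, $\mathsf{Grd}(v,b)$ and $\mathsf{Let}_{(\sigma,\beta,\alpha)}(b)$. Here $\beta$ is the truth value of $\mathsf{Bit}(a,v)$, and $\alpha$ is specified below.
3. For each atom $\mathsf{Test}(a,v,b)\in A$, she adds $\mathsf{Chk}(a,b)$.
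4. She runs $\Lambda$ on the elements already played, with the unary input $\mathsf{Chk}$ interpreted as $C=\{a:\mathsf{Chk}(a,b)\}$. For each intensional fact $S(\mathbf y)$ derived, she adds $S(\mathbf y,b)$.

Suppose that $b$ has a history spelling $\triangleright x\,\#^j$, with $x\in K$ and $1\le j\le m(|x|)$. The letters at the previous $\#$-positions record $j-1$ rounds of the bit game for $x$. She takes for $\alpha$ the reply of her winning strategy to these rounds followed by $\beta$. In all other cases she takes $\alpha=0$.

We check that $(*)$ is preserved. Since $b$ is in no tuple of $\mathsf{Seal}$, a new violation would have $w=b$, with $u$ and $\mathbf y$ played earlier. Conditions (a), (b) and (c) hold by (P1), and (d) holds by step 4.

For (e), note that $C$ consists of values of existential variables. Each of these was new when played, so Existential alone determined the tuples among them, whatever Universal did. Thus $\mathsf{Par}$ and the letters on $C$ are exactly those of step 2, and $C$ induces a forest.

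A bad path in $C$ would be a chain spelling some $\langle x\rangle$, tested by $b$. By (P2) we would have $x\in K$. But then the bits $\alpha$ along this chain follow her winning strategy, so the path is not bad. By Lemma 12(2), $\mathsf{Goal}$ is not derived, and (e) holds.

Existential never adds a tuple of $\mathsf E$. So $\mathsf E(a,v)$ is false whenever the later of $a,v$ is existential, and all idle atoms are true. For the same reason, $\neg\mathsf E(a,a)$ holds for every existential $a$. The atoms of $A$ are then true by steps 1 to 3. ∎

**Lemma 16.** *For every prefix $Q$, Universal has a strategy such that each resulting play $t$ has the following properties with respect to the prefix $Q_{h_t}$.*

1. *Every true atom is idle or proper.*
2. *The true proper atoms form a plan.*

*Proof.* Universal always chooses a new element. The variables of $Q_{h_t}$ therefore correspond bijectively to the elements played, in order of first appearance, and he knows this correspondence as the game proceeds.

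Let $Y$ be the set of elements played so far. His new element $v$ receives the following tuples:

- $\mathsf E(y,v)$ and $\mathsf E(v,y)$, for all $y\in Y\cup\{v\}$;
- $\mathsf{Seal}(v,\mathbf y)$, for all $\mathbf y\in(Y\cup\{v\})^r$;
- $\mathsf{Bit}(a,v)$, for certain $a\in Y$ specified below.

As $v$ is in no tuple of $\mathsf{In}$, it takes part in no violation of $(*)$. We first prove (1) and (P1), which hold at every stage of the game for any choice of the bits.

Let $R(a,v,b)$ be true and not idle. The later of $a,v$ is universal, so $\mathsf E(a,v)$ holds, and hence $\theta(a,v,b)$ holds. From $\neg\mathsf E(a,a)$ we see that $a$ is existential. Therefore $v$ is universal and $a<v$. Universal adds no tuple of $\mathsf{In}$, so $\mathsf{In}(v,b)$ forces $b$ to be existential and later than $v$. This proves (1). It also shows that a true proper atom satisfies the second disjunct of its definition.

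Let $\mathsf{Link}_\sigma(a,v,b)$ and $\mathsf{Link}_{\sigma'}(a',v',b)$ be true and proper, with $v'\le v$. Each $y\in\{a,v,a',v'\}$ satisfies $\mathsf{In}(y,b)$ and $y\le v$. So $(*)$ applies with $w=b$ and $u=v$ to every tuple $\mathbf y$ from this set. Conditions (a), (b) and (c) give $a=a'$, $v=v'$ and $\sigma=\sigma'$. This proves (P1). Taking the two links equal shows that an element with a link into it has exactly one letter.

We now specify the bits. Suppose that $a\in Y$ has a history, with respect to the true proper atoms, spelling $\triangleright x\,\#^j$ with $x\notin K$ and $0\le j<m(|x|)$. The letters at its $\#$-positions record $j$ rounds of the bit game for $x$. Universal adds $\mathsf{Bit}(a,v)$ iff the next move of his winning strategy is $1$. For all other $a$ he does not add it. The history of $a$ involves no element later than $a$, so it never changes afterwards.

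To prove (P2), suppose that a chain $b_1,\dots,b_\ell$ spells $\langle x\rangle$ with $x\notin K$, and is tested through atoms $\mathsf{Test}(b_i,u_i,w)$. Consider a $\#$-position $b_i$, with link $\mathsf{Link}_\#(b_{i-1},v_i,b_i)$. The history of $b_{i-1}$ is $b_1,\dots,b_{i-1}$, and the second component of the letter of $b_i$ is the truth value of $\mathsf{Bit}(b_{i-1},v_i)$. So the recorded bits $\beta$ follow Universal's winning strategy, and the letters of the chain form a bad word.

Let $u$ be the latest of the $u_i$. Every $b_i$ precedes $u$, and we have $\mathsf{In}(u,w)$, $\mathsf{In}(b_i,w)$ and $\mathsf{Chk}(b_i,w)$. By $(*)$, the formula $\varphi(w,\mathbf y)$ holds for all $\mathbf y\in\{b_1,\dots,b_\ell\}^r$.

By (d), the relations $S(\cdot,w)$ on this set are closed under the rules of $\Lambda$, so they contain everything that $\Lambda$ derives there. By Lemma 12(1), $\mathsf{Goal}(w)$ holds. This contradicts (e). ∎

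**Proposition 17.** *We have $\mathcal B_K\models Q\psi$ if, and only if, there are a collapse $h$ of $Q$ and a plan $A$ for $Q_h$ such that $h(\psi)$ evaluates to true when exactly the idle atoms and the atoms of $A$ are set to true. Moreover, $\forall$ relativises on $\mathcal B_K$.*

*Proof.* Given $h$ and $A$, Lemma 15 and positivity yield $\mathcal B_K\models Q_h\,h(\psi)$, and Lemma 1 applies.

Conversely, let $t$ be any play against the strategy of Lemma 16. Let $h=h_t$, and let $A$ consist of the true proper atoms. This pair satisfies the stated condition for every $\psi$ that is true in $t$. If $Q\psi$ is true, Existential can ensure that $t$ satisfies $\psi$, which proves the equivalence. Taking $\psi=\Delta_t$ shows that every such play is sound. ∎

### 4.4 Proof of Theorem 9

*Membership.* On input $Q\psi$, guess a collapse $h$ and a set $A$ of proper atoms for $Q_h$. Check (P1), and evaluate $h(\psi)$ as in Proposition 17. Reject if either check fails.

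Each variable has at most one history. So in polynomial time we can output the list of all $x$ such that a tested chain spells $\langle x\rangle$. Condition (P2) says precisely that this list is contained in $K$. Hence $\mathrm{MC}(\mathcal B_K)\in\mathrm{NP}[K]$.

*Reduction from $K$.* Given $x$, write $\langle x\rangle=\sigma_1\cdots\sigma_\ell$ and form the sentence
$$\exists b_0\,\forall v_1\exists b_1\cdots\forall v_\ell\exists b_\ell\,\forall u\,\exists w\;\bigwedge_{i=1}^{\ell}\big(\mathsf{Link}_{\sigma_i}(b_{i-1},v_i,b_i)\wedge\mathsf{Test}(b_i,u,w)\big).$$
If $x\in K$, its atoms form a plan, because the only chain spelling a word $\langle x'\rangle$ is $b_1,\dots,b_\ell$. So the sentence is true.

Conversely, suppose that it is true, and take $h$ and $A$ from Proposition 17. Since $h(b_{i-1})<v_i$ and $h(b_i)<u$, none of the collapsed atoms is idle. So they all lie in $A$ and are proper. This forces $h(b_i)>v_i$ for $i\ge1$ and $h(w)>u$, so $h$ is the identity. Now $b_1,\dots,b_\ell$ is a tested chain spelling $\langle x\rangle$, and (P2) gives $x\in K$.

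*Completeness.* Let $Z=\exists a\forall v\exists b$. By Proposition 17, both $Z\,\mathsf{Link}_0(a,v,b)$ and $Z\,\mathsf{Link}_1(a,v,b)$ are true. No collapse makes either atom idle, so (P1) shows that $Z(\mathsf{Link}_0(a,v,b)\wedge\mathsf{Link}_1(a,v,b))$ is false.

This is an $\wedge$-break, so $\mathrm{MC}(\mathcal B_K)$ is NP-closed by Proposition 8. As $K\le\mathrm{MC}(\mathcal B_K)$, every language in $\mathrm{NP}[K]$ reduces to it. Relativisation was shown in Proposition 17. ∎

**Remark.** With $K=\mathrm{QBF}$, we obtain a Pspace-complete template that has no $\vee$-break. Also, $\mathscr H$ has free amalgamation, so adding a generic linear order turns $\mathcal H$ into a finitely bounded homogeneous Ramsey structure [NR77]. Neither free amalgamation nor a Ramsey expansion therefore rescues the tetrachotomy.

### 4.5 The Complexity of the Meta-Problem

For finite structures, the four cases of the tetrachotomy can be told apart effectively [MM18]. A template may be given by the forbidden substructures of $\mathcal H$ together with the definitions of its relations.

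**Proposition 18.** *Unless NP = Pspace, it is undecidable whether $\mathrm{MC}(\mathcal B)$ is in NP. This holds even under the promise that $\mathcal B$ is a template whose problem is NP-complete or Pspace-complete.*

*Proof.* For a Turing machine $M$, let $K_M$ consist of those $x\in\mathrm{QBF}$ such that $M$ halts on the empty input within $|x|$ steps. A predicate $W$ for $K_M$ is obtained by adding this halting test to a fixed predicate for QBF. The translation of clocked machines into Datalog is effective, so a description of $\mathcal B_{K_M}$ is computable from $M$.

If $M$ does not halt, then $\mathrm{NP}[K_M]=\mathrm{NP}$. If it halts, then $K_M$ is a finite variant of QBF, and $\mathrm{NP}[K_M]=\mathrm{Pspace}$. Apply Theorem 9. ∎

## 5 Tetrachotomy for random structures

For a signature $\tau$, let $\mathcal R_\tau$ be the homogeneous structure into which every finite $\tau$-structure embeds.

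The random graph is a first-order reduct of $\mathcal R_{\{R\}}$ for binary $R$: join $x$ and $y$ when exactly one of $R(x,y)$ and $R(y,x)$ holds. For $k$-ary $R$, we obtain the random $k$-uniform hypergraph by taking the $k$-sets with an odd number of orderings in $R$. The next theorem therefore covers all first-order reducts of these structures.

**Theorem 19.** *Let $\mathcal B$ be a first-order reduct of $\mathcal R_\tau$.*

- I. *If $\mathcal B$ has no break, then $\mathrm{MC}(\mathcal B)$ is in L.*
- II. *If it has an $\wedge$-break and no $\vee$-break, then $\mathrm{MC}(\mathcal B)$ is NP-complete.*
- III. *If it has a $\vee$-break and no $\wedge$-break, then $\mathrm{MC}(\mathcal B)$ is co-NP-complete.*
- IV. *If it has both, then $\mathrm{MC}(\mathcal B)$ is Pspace-complete.*

By Proposition 4, duality and Lemma 6, it suffices to assume that $\forall$ relativises and to prove that $\mathrm{MC}(\mathcal B)$ is in NP. We do this in the rest of the section. Note that the soundness of a play depends only on its prefix and on the $\tau$-isomorphism type of its tuple of values.

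### 5.1 Generic plays

For $q\ge1$, consider a game with $q^2$ rounds. In round $i$, Universal plays one element $u_i$. Existential then plays a block of new elements, containing $q^2+1$ realisations of every one-element $\tau$-extension of the structure played up to and including $u_i$. The sizes of the blocks can be bounded in advance, and she may pad them by repeating elements. So this is a play for a fixed prefix.

Let Universal follow a strategy whose plays are all sound, and call the resulting sound play $g_q$. Among $u_1,\dots,u_{q^2}$, either $q$ elements are equal or $q$ elements are pairwise distinct. One of these alternatives occurs for infinitely many $q$, and we treat the two in turn.

### 5.2 Universal repeats an element

**Lemma 20.** *If the first alternative occurs for infinitely many $q$, then $\mathrm{MC}(\mathcal B)$ is in NP.*

*Proof.* There are finitely many one-element $\tau$-structures. So, for infinitely many $q$, the repeated element induces the same one, say $p$. Call a play *constant* if its first variable is universal and all its universal variables have the same value $c$, which induces $p$.

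Consider a constant play whose existential values are pairwise distinct and different from $c$. Choose $q$ as above and at least its length, and let $i_1<\dots<i_q$ be rounds of $g_q$ with the same universal value.

We copy the $j$th variable of the play into round $i_j$. For a universal variable we use $u_{i_j}$. For an existential variable we use an element of the block that realises the required extension of the earlier choices. This gives an isomorphic subplay of $g_q$, so the given play is sound.

Now let $Q\psi$ be an input. We may assume that $Q$ begins with $\forall$. We claim that the sentence is true iff some constant play satisfies $\psi$. If it is true, such a play arises when Universal plays $c$ throughout. Conversely, let $t$ be a constant play satisfying $\psi$. Its restriction to $Q_{h_t}$ is sound by the above, and Lemma 1 applies.

An NP machine can guess the structure induced by a constant play and evaluate $\psi$ on it. ∎

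### 5.3 Universal plays distinct elements

Assume now that the second alternative occurs for infinitely many $q$. We make Universal's behaviour uniform with a Ramsey argument, in the manner of the canonical functions of Bodirsky and Pinsker [BP11].

A *script* is a prefix together with a set of $\tau$-atoms on its variables, in each of which the latest variable is existential. We regard it as an ordered structure with a unary predicate marking the universal variables. A play *follows* a script if its values are pairwise distinct, and its true $\tau$-atoms with an existential latest variable are exactly those of the script.

**Lemma 21.** *Every script is followed by some sound play.*

*Proof.* Take $q$ at least the length of the script, such that $g_q$ has rounds $i_1<\dots<i_q$ with pairwise distinct universal values. If the $j$th variable is universal, give it the value $u_{i_j}$. Otherwise, choose from the block of round $i_j$ an element that has the prescribed relations to the earlier choices and is none of $u_1,\dots,u_{q^2}$. This is possible because there are $q^2+1$ candidates. The result is a subplay of $g_q$ that follows the script. ∎

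Let $k$ be the maximum arity in $\tau$. A *rule* $\rho$ assigns a set of $\tau$-atoms to each script with at most $k$ variables, the last of them universal. It respects isomorphisms of scripts, and each assigned atom mentions all the variables of that script. There are finitely many rules.

For a script $S$, let $S^\rho$ be the $\tau$-structure on its variables that consists of the atoms of $S$ and the atoms assigned by $\rho$ to its induced subscripts. Say that $\rho$ is *good for $S$* if the plays given by embeddings of $S^\rho$ into $\mathcal R_\tau$ are sound. A rule that is good for $S$ is good for every induced subscript of $S$.

**Lemma 22.** *Some rule is good for every script.*

*Proof.* We use the Ramsey theorem for finite ordered relational structures [AH78, NR77], applied once for each isomorphism type of small substructure. For every such structure $S$ and every finite set of colours, it provides an ordered structure $C$ with the following property. For every colouring of the subsets of $C$ of size at most $k$, there is an induced copy of $S$ in which isomorphic subsets have the same colour.

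Let $S$ be a script. We may take $C$ to be a script too, since deleting the $\tau$-tuples whose last element is universal destroys no copy of $S$.

By Lemma 21, some sound play follows $C$. Colour each subset with a universal last variable by the set of true $\tau$-atoms that mention exactly its variables, naming these variables by their positions. Give all other subsets a default colour. On the resulting copy of $S$, the colours are described by a rule, and the corresponding subplay is sound. So every script has a good rule.

Suppose that every rule fails for some script. Concatenate these finitely many scripts. A good rule for the concatenation would be good for each of them, a contradiction. ∎

*Proof of Theorem 19.* By Lemma 20, only the present alternative remains. Fix a rule $\rho$ as in Lemma 22. On input $Q\psi$, guess a collapse $h$ and a script $S$ with prefix $Q_h$. Accept if $h(\psi)$ holds in $S^\rho$, using the quantifier-free definitions of the relations of $\mathcal B$. This takes nondeterministic polynomial time.

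If the algorithm accepts, then a sound play satisfies $h(\psi)$, and $Q\psi$ is true by Lemma 1.

Conversely, suppose that $Q\psi$ is true. At each turn, let Universal read off the script of the collapsed play so far, and choose a new element whose relations are those dictated by $\rho$. Such an element exists because $\mathcal R_\tau$ has no forbidden substructures. Against a winning strategy of Existential, this yields a play $t$ that satisfies $\psi$ and whose restriction to $Q_{h_t}$ induces $S^\rho$ for some script $S$. So the algorithm accepts. ∎

## 6 Conclusion

We have determined the polynomial-time degrees of positive equality-free model checking over first-order reducts of finitely bounded homogeneous structures. The absence of a $\vee$-break always allows the universal quantifier to be relativised, as it does for finite structures. Over an infinite domain, however, this puts no bound below Pspace on the complexity.

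The two halves of the paper locate the source of this difference. In $\mathcal R_\tau$, Existential can prescribe her relations independently of those chosen by Universal, and Ramsey's theorem reduces his strategy to a finite rule. In $\mathcal H$, his relation $\mathsf{Seal}$ restricts her later choices, and this forces the unique histories on which the bit games are played. Since $\mathsf{Seal}$ has arity at least three, our construction leaves open whether the tetrachotomy holds for all reducts of finitely bounded homogeneous structures in a binary signature.
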